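\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\OO}{\mathcal O}
\newcommand{\IP}{\mathbb P}
\newcommand{\IC}{\mathbb C}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\Dn}{\bar D^\nu}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}

\title[Irregular stable surfaces and cyclic words]{Irregular Gorenstein
stable surfaces with $K^2=1$ and cyclic words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J10, 14J29, 14F35}
\keywords{stable surfaces, irregularity, one-relator groups}

\begin{document}

\begin{abstract}
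We give a short proof of the classification, due to Franciosi, Pardini and
Rollenske, of irregular Gorenstein stable surfaces with $K^2=1$.

The two surfaces correspond to the words $a^2b^2a^{\pm1}b^{-1}$. Each word
prescribes a gluing of the plane along four lines and is also the defining
relation of the fundamental group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A non-normal stable surface can have a complicated topology even when its
normalisation is the projective plane. This already happens for $K^2=1$.
Minimal surfaces of general type with $K^2=1$ have $q=0$, but Franciosi,
Pardini and Rollenske found two exceptions among Gorenstein stable surfaces.
The purpose of this note is to give a simpler proof of their theorem, which we
state together with the values of the invariants.

\begin{thmA}[\cite{FPR15b}]
Up to isomorphism, precisely two Gorenstein stable surfaces have $K^2=1$ and
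$q>0$. They can be labelled $X_\eps$, $\eps=\pm1$, so that the following holds.
\begin{enumerate}
\item The normalisation of $X_\eps$ is $\IP^2$, and $\chi(X_\eps)=0$,
$q(X_\eps)=1$, $\Pic(X_\eps)\cong\IC^*\times\IZ$. The integral homology groups
in degrees $0,\dots,4$ are $\IZ,\IZ,\IZ,\IZ^2,\IZ$.
\item $\pi_1(X_\eps)\cong\langle a,b\mid a^2b^2a^\eps b^{-1}\rangle$. The two
groups are not isomorphic, so the two surfaces are not homotopy equivalent.
\item Each $X_\eps$ gives an isolated point, hence a connected component, of
the moduli space of all stable surfaces with $K^2=1$.
\end{enumerate}
\end{thmA}

The only earlier proof we know is the original one, which is still the
reference for recent applications such as \cite{LR26}. It rests on the
classification in \cite{FPR15a} of Gorenstein log-canonical pairs of volume
one, and on a theorem of Blache \cite{Bla94} for normal surfaces. The 36
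gluings of four lines are then sorted into eleven orbits by computing
stabilisers. Finally, the fundamental groups are computed from a cell model for
each surface and distinguished by their maps to $A_4$, and $q$ is computed by
an algorithm based on the classification of semi-log-canonical singularities
(or by a theorem on Picard schemes of seminormal varieties).

Two observations make these steps unnecessary. First, the normalisations need
not be classified. If the conductor has degree $2d>0$, then the normalisation
has $\chi\ge d-1$, while the gluing lowers $\chi$ by at most $d-1$; equality in
both estimates forces the plane with four lines (Section~\ref{sec:reduction}).
Second, going once around the common image of the six nodes spells out a cyclic
word of length six. This word determines the gluing, and the two possibilities
for it can be found in a few lines (Section~\ref{sec:words}). The same word
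presents $\pi_1$, and shows that the commutator subgroup is free of rank two
for one surface and of rank three for the other. The irregularity is obtained
from a parity argument with residues (Section~\ref{sec:two}).

Several ingredients are taken from the earlier proof, and we reprove them here.
From \cite{FPR15b} come the division according to the sign of $\chi$, the
restriction to a canonical curve in Proposition~\ref{prop:positive} (only the
last step differs), the use of the Mayer--Vietoris and exponential sequences,
and the argument for (iii). Lemma~\ref{lem:res}(i) and, in an equivalent form,
Proposition~\ref{prop:chi} are in \cite[\S3]{FPR15a}. The count of components
of the conductor, the adjoint inequality \eqref{eq:adjoint} and the recognition
of $\IP^2$ from three sections also appear in that paper. Reading $\pi_1$ from
a dual complex is a standard idea, see \cite[Lem.~26]{KX16} and
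\cite[\S12]{Sim11}. Our condition on words says that their Whitehead graph
\cite{Whi36} is complete, and the commutator subgroups are computed by Magnus's
classical rewriting method for one-relator groups.

\section{Stable surfaces}

We work over $\IC$ and write $\chi(Z)=\chi(\OO_Z)$. Let $X$ be a connected
reduced projective surface which is $S_2$ and has at worst ordinary double
points in codimension one. Let $\pi\colon\bar X\to X$ be the normalisation, and
let $\bar D\subset\bar X$ and $D\subset X$ be the conductor curves. Their
normalisations are related by $D^\nu=\Dn/\tau$ for an involution $\tau$. One
calls $X$ \emph{stable} if $K_X$ is an ample $\mathbb Q$-Cartier divisor and
$(\bar X,\bar D)$ is log-canonical (lc), and \emph{Gorenstein} if $K_X$ is
Cartier. We put $q(X)=h^1(\OO_X)$ and $p_g(X)=h^0(K_X)=h^2(\OO_X)$.

Besides the gluing theorem below, we use two vanishing theorems. On a
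Gorenstein stable surface $H^1(X,-K_X)=0$ (\cite[Cor.~6.6]{KSS10},
\cite[\S3]{LR14}). On a smooth projective surface $Y$ one has $H^i(K_Y+M)=0$
for $i>0$ and $M$ nef and big (Kawamata--Viehweg). We also use that $Y$ is
birationally ruled if all its plurigenera vanish or if $\chi(Y)<0$, and that
$\chi(Y)>0$ if $Y$ is of general type \cite[Ch.~VI and X]{Bea96}.

\subsection{Koll\'ar's gluing theorem}

\begin{theo}[{\cite[5.3, 5.8, 5.13]{Kol13}}]\label{thm:glue}
Irreducible stable surfaces correspond bijectively, up to isomorphism, to
triples $(\bar X,\bar D,\tau)$ of the following kind: $(\bar X,\bar D)$ is an
irreducible projective lc surface pair with $\bar D$ reduced and
$K_{\bar X}+\bar D$ ample, and $\tau$ is an involution of $\Dn$ that has
finitely many fixed points and preserves the different. One has
$\pi^*K_X=K_{\bar X}+\bar D$, and the fibres of $\pi$ are the classes of the
equivalence relation generated by $\tau$. For $U\subset X$ open:
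\begin{enumerate}
\item $\OO_X(U)$ consists of the functions on $\pi^{-1}U$ whose pull-back to
$\Dn$ is $\tau$-invariant;
\item $\omega_X(U)$ consists of the sections of $\omega_{\bar X}(\bar D)$ on
$\pi^{-1}U$ whose Poincar\'e residue on $\Dn$ is $\tau$-anti-invariant.
\end{enumerate}
\end{theo}

Statements (i) and (ii) describe kernels of maps of coherent sheaves, so they
also hold in the analytic topology.

\subsection{Residues at the nodes}

The reduced boundary $\bar D$ of an lc surface pair is a nodal curve
\cite[Thm.~4.15]{KM98}. Let $S\subset\Dn$ be the set of preimages of the nodes,
and let $\sigma$ be the involution of $S$ exchanging the two preimages of each
node. If $K_{\bar X}+\bar D$ is Cartier, then the adjunction sequence
$0\to\omega_{\bar X}\to\omega_{\bar X}(\bar D)\to\omega_{\bar D}\to0$ on the
Cohen--Macaulay surface $\bar X$ gives
\begin{equation}\label{eq:adjunction}
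\omega_{\bar X}(\bar D)|_{\bar D}=\omega_{\bar D},\qquad
\omega_{\bar X}(\bar D)|_{\Dn}=\omega_{\Dn}(S).
\end{equation}
In particular the different is $S$.

Let $X$ be a Gorenstein stable surface. The Poincar\'e residue of a local
section $s$ of $\omega_X$ is a $1$-form on $\Dn$ with at most simple poles
along $S$. We denote its residue at $u\in S$ by $r_s(u)$. By
\eqref{eq:adjunction}, $r_s(u)=0$ exactly when $\pi^*s$ vanishes at the node
below $u$.

\begin{lem}\label{lem:res}
In this situation:
\begin{enumerate}
\item $\tau$ acts on $S$ without fixed points;
\item $r_s(\sigma u)=r_s(\tau u)=-r_s(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $S$ is $\tau$-invariant because it is the different. A section of
$\omega_{\bar D}$ has opposite residues on the two branches of a node, and an
anti-invariant form has opposite residues at $u$ and $\tau u$. This gives (ii).
If $s$ is a local generator of $\omega_X$, then $r_s(u)\ne0$, and hence
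$\tau u\ne u$.
\end{proof}

\section{Invariants of a gluing}

\subsection{Topology}

We need the following standard form of van Kampen's theorem.

\begin{lem}\label{lem:graph}
Let $Z$ be a manifold with simply connected components, and let
$A_1,A_1',\dots,A_k,A_k'$ be pairwise disjoint connected submanifolds, closed
in $Z$. Let $Z'$ be obtained by identifying each $A_j$ with $A_j'$ by a
diffeomorphism, and assume that $Z'$ is connected. Let $\Gamma$ be the graph
with a vertex for each component of $Z$ and an edge for each identification.
Then recording the identifications crossed by a loop gives an isomorphism
$\pi_1(Z')\cong\pi_1(\Gamma)$.
\end{lem}

\begin{proof}
The submanifolds have tubular neighbourhoods, so up to homotopy equivalence we
may join $A_j$ to $A_j'$ by a cylinder $A_j\times[0,1]$ instead of identifying
them. Loops in $A_j$ and $A_j'$ are null-homotopic in $Z$. By van Kampen's
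theorem, attaching the cylinder therefore has the same effect on fundamental
groups as attaching a single edge.
\end{proof}

\subsection{Holomorphic Euler characteristic}

\begin{prop}\label{prop:chi}
Let $X$ be a Gorenstein stable surface. Let $\rho$ be the number of fixed
points of $\tau$, and let $\mu$ be the number of orbits of
$\langle\sigma,\tau\rangle$ on $S$. Then
\[
\chi(X)=\chi(\bar X)-\tfrac12\chi(\Dn)+\tfrac14\rho+\mu .
\]
\end{prop}

\begin{proof}
Push all sheaves forward to $X$ and consider the difference of the pull-back
maps
\[
\OO_{\bar X}\oplus\OO_{D^\nu}\longrightarrow\OO_{\Dn}.
\]
Its kernel is $\OO_X$ by Theorem~\ref{thm:glue}(i). The image of the first
summand is $\OO_{\bar D}$, which consists of all functions whose restriction to
$S$ is $\sigma$-invariant. So the cokernel has finite support, and its space of
sections is $\IC^S/(W_\sigma+W_\tau)$, where $W_\sigma,W_\tau\subset\IC^S$ are
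the subspaces of invariant functions. Both involutions act freely on $S$, so
both subspaces have dimension $|S|/2$. The cokernel thus has length
$\dim(W_\sigma\cap W_\tau)=\mu$, and
\[
\chi(X)=\chi(\bar X)+\chi(D^\nu)-\chi(\Dn)+\mu .
\]
By the Hurwitz formula, $\chi(D^\nu)=\frac12\chi(\Dn)+\frac14\rho$.
\end{proof}

\section{The case $K^2=1$}

Theorem A is the combination of Propositions~\ref{prop:class},
\ref{prop:top} and~\ref{prop:alg} below.

\subsection{Reduction to four lines}\label{sec:reduction}

Let $X$ be a Gorenstein stable surface with $K_X^2=1$. Each component
contributes a positive integer to $K_X^2$, so $X$ is irreducible. Put
$L=\pi^*K_X$. Any curve in $|K_X|$ or in $|L|$ is integral, because it has no
embedded points and has degree one with respect to an ample line bundle.

\begin{prop}\label{prop:positive}
If $\chi(X)>0$, then $q(X)=0$.
\end{prop}

\begin{proof}
Suppose $q(X)>0$. Then $p_g(X)=\chi(X)-1+q(X)>0$, so there is a curve
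$C\in|K_X|$. The line bundle $\theta=K_X|_C$ has degree one and $K_C=2\theta$,
so $p_a(C)=2$. Since $H^1(-K_X)=0$, the differential $H^1(\OO_X)\to H^1(\OO_C)$
of the restriction map $\Pic^0(X)\to\Pic^0(C)$ is injective. The image
$G\subset\Pic^0(C)$ is therefore an infinite group.

For $0\ne\eta\in\Pic^0(X)$ we have $h^0(\pm\eta)=0$. By Serre duality
$h^0(K_X+\eta)\ge\chi(K_X+\eta)=\chi(X)>0$, and no non-zero section of
$K_X+\eta$ vanishes on $C$. So for each $g\in G\setminus\{0\}$ there is a
smooth point $Q_g\in C$ with $Q_g\sim\theta+g$, and these points are pairwise
distinct.

Fix $h\in G\setminus\{0\}$. The divisors $Q_g+Q_{h-g}$, for $g\neq0,h$, give
infinitely many members of $|K_C+h|$. But $h^0(K_C+h)=1$ by Riemann--Roch, a
contradiction.
\end{proof}

\begin{prop}\label{prop:plane}
If $\chi(X)\le0$, then $\bar X=\IP^2$, the curve $\bar D$ consists of four
lines in general position, $\rho=0$ and $\mu=1$.
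\end{prop}

\begin{proof}
Let $f\colon Y\to\bar X$ be the minimal resolution and write
$M=f^*L=K_Y+\Delta$ with $f_*\Delta=\bar D$. The coefficients of $\Delta$ are
integers because $L$ is Cartier, non-negative because $f$ is minimal, and at
most one because the pair is lc. So $\Delta$ is reduced. By the Leray spectral
sequence $\chi(\bar X)\ge\chi(Y)$, with equality exactly when $\bar X$ has
rational singularities. We will use the following remark twice:
\begin{itemize}
\item[$(*)$] \emph{If $Y$ is ruled and $q(Y)>0$, then some component of
$\Delta$ has geometric genus at least $q(Y)$.}
\end{itemize}
Indeed, a general fibre $F$ of the ruling has $\Delta F=MF+2>0$, so some
component of $\Delta$ dominates the base curve, which has genus $q(Y)$.

\smallskip
\emph{Step 1: $X$ is not normal.} Suppose it is. If its singularities were
rational, they would be canonical, being Gorenstein. Then $Y$ would be of
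general type and $\chi(X)=\chi(Y)>0$. Hence $\chi(Y)<\chi(X)\le0$, and $Y$ is
ruled with $q(Y)\ge2$. But every component $E$ of $\Delta$ is exceptional, so
$2p_a(E)-2\le(K_Y+\Delta)E=0$. This contradicts $(*)$.

\smallskip
\emph{Step 2: two estimates.} By \eqref{eq:adjunction} we have
$M\Delta=L\bar D=2d$, where $d=-\chi(\bar D)$. The integer $d$ is positive
because $L$ is ample. Since $MK_Y=1-2d$, vanishing and Riemann--Roch give
\begin{equation}\label{eq:adjoint}
0\le h^0(K_Y+M)=\chi(Y)+1-d .
\end{equation}
Moreover $\bar D$ has at most $2d$ components, as $L$ has positive degree on
each. Thus
\[
\chi(\bar X)\ge\chi(Y)\ge d-1,\qquad \chi(\Dn)\le 2d .
\]
If $\bar D$ were smooth, then $\chi(\Dn)=-d$, and Proposition~\ref{prop:chi}
would give $\chi(X)>0$. So $\mu\ge1$, and the same proposition gives
\[
0\ \ge\ \chi(X)=\chi(\bar X)-\tfrac12\chi(\Dn)+\tfrac14\rho+\mu
\ \ge\ (d-1)-d+0+1=0 .
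\]
Equality holds everywhere. That is, $\rho=0$, $\mu=1$, the curve $\bar D$
consists of $2d$ rational curves, and $\chi(\bar X)=\chi(Y)=d-1$.

\smallskip
\emph{Step 3: $\bar X$ is the plane.} By Step 2 the singularities of $\bar X$
are rational, so the exceptional curves of $f$ are rational. Hence all
components of $\Delta$ are rational. As $M$ is nef and $MK_Y<0$, the
plurigenera of $Y$ vanish, and $Y$ is ruled. Now $(*)$ gives $q(Y)=0$, so
$\chi(Y)=1$ and $d=2$. Since $h^2(M)=h^0(-\Delta)=0$,
\[
h^0(L)=h^0(M)\ge\chi(Y)+\tfrac12M\Delta=3 .
\]
Take independent sections $s_0,s_1,s_2$ of $L$. On the integral curve
$\{s_0=0\}$ the last two restrict to independent sections of a line bundle of
degree one, so they have no common zero there. The three sections thus define a
morphism $\bar X\to\IP^2$. It is finite of degree $L^2=1$, hence an
isomorphism. The nodal curve $\bar D$ has degree four and four components, so
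it consists of four lines in general position.
\end{proof}

\subsection{Interlude: gluings as cyclic words}\label{sec:words}

Let $\bar D\subset\IP^2$ consist of four lines in general position, so that $S$
has three points on each line. Call an involution $\tau$ of $\Dn$
\emph{admissible} if it has no fixed points, it preserves $S$, and
$\langle\sigma,\tau\rangle$ is transitive on $S$.

An involution of $\IP^1$ has fixed points, so an admissible $\tau$ pairs off
the lines. Label them $\ell_x$, with $x\in\{a,a^{-1},b,b^{-1}\}$, in such a way
that $\tau(\ell_x)=\ell_{x^{-1}}$. Write $(x,y)\in S$ for the point of $\ell_x$
lying over $\ell_x\cap\ell_y$. Then $\sigma(x,y)=(y,x)$.

Applying $\tau$ and $\sigma$ alternately, we run through $S$ in a single cycle
\[
u_1,\ \tau u_1,\ u_2,\ \tau u_2,\ \dots,\ u_6,\ \tau u_6,
\qquad u_{i+1}=\sigma\tau u_i\quad(i\in\IZ/6).
\]
Let $\ell_{x_i}$ be the line containing $u_i$. We call $w=x_1x_2\cdots x_6$ the
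\emph{word} of $\tau$. By construction
\begin{equation}\label{eq:tau}
u_i=(x_i,x_{i-1}^{-1}),\qquad \tau u_i=(x_i^{-1},x_{i+1}).
\end{equation}
The cycle passes through each node once, which means:
\begin{itemize}
\item[(W)] \emph{The sets $\{x_i^{-1},x_{i+1}\}$, $i\in\IZ/6$, are the six
two-element subsets of $\{a,a^{-1},b,b^{-1}\}$.}
\end{itemize}
Conversely, suppose that a word satisfies (W). Then the twelve points in
\eqref{eq:tau} are distinct, so \eqref{eq:tau} defines an involution of $S$. It
takes the three points on $\ell_x$ to those on $\ell_{x^{-1}}$, so it extends
uniquely to $\Dn$, and the extension is admissible. Any two ordered quadruples
of lines in general position are projectively equivalent. Hence the word
determines the triple $(\IP^2,\bar D,\tau)$ up to isomorphism.

For a given $\tau$ we may change the starting point of the cycle, its
direction, and the labels. These changes respectively rotate $w$, invert $w$,
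and exchange or invert the letters $a,b$.

\begin{lem}\label{lem:words}
Up to these operations, the words satisfying \textup{(W)} are
\[
w_\eps=a^2b^2a^\eps b^{-1},\qquad\eps=\pm1 .
\]
\end{lem}

\begin{proof}
By (W), no letter of the cyclic word $w$ is followed by its inverse. The
subsets $\{a,a^{-1}\}$ and $\{b,b^{-1}\}$ account for exactly one occurrence of
$a^{\pm2}$ and one of $b^{\pm2}$. The other four subsets give four changes
between $a^{\pm1}$ and $b^{\pm1}$. So $w$ consists of four blocks, alternately
powers of $a$ and of $b$, and the two squares are adjacent. After rotating and
relabelling, $w=a^2b^2a^\eps b^\delta$ with $\eps,\delta=\pm1$.

If $\eps=\delta=1$, then $ab$ occurs twice, contrary to (W). Inverting $w$,
exchanging $a$ with $b^{-1}$ and rotating interchanges $\eps$ and $\delta$, so
we may assume $\delta=-1$. Finally, $w_\eps$ does satisfy (W), the six subsets
being
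\[
\{a^{-1},a\},\ \{a^{-1},b\},\ \{b^{-1},b\},\ \{b^{-1},a^\eps\},\
\{a^{-\eps},b^{-1}\},\ \{b,a\}.\qedhere
\]
\end{proof}

The pair $(\IP^2,\bar D)$ is lc, its different is $S$, and
$K_{\IP^2}+\bar D=\OO(1)$. By Theorem~\ref{thm:glue}, the word $w_\eps$
therefore defines a stable surface $X_\eps$ with $K^2=1$ and normalisation
$\IP^2$. All six nodes map to one point $P\in X_\eps$.

We describe a neighbourhood of $P$. Choose a local coordinate $z_i$ on $\Dn$
centred at $u_i$ and transport it by $\tau$ to $\tau u_i$. At the node below
$\tau u_i$ and $u_{i+1}$, extend $z_i$ and $z_{i+1}$ to coordinates on $\IP^2$
in which $\bar D=\{z_iz_{i+1}=0\}$. Let $V_i$ be the bidisc in these
coordinates, of a small radius independent of $i$. Then $P$ has the open
neighbourhood
\begin{equation}\label{eq:V}
V=(V_1\sqcup\dots\sqcup V_6)/\!\sim,
\end{equation}
where $V_{i-1}$ is glued to $V_i$ along the $z_i$-axis. Scaling all coordinates
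contracts $V$ to $P$.

\begin{lem}\label{lem:gor}
The surface $X_\eps$ is Gorenstein and $\chi(X_\eps)=0$.
\end{lem}

\begin{proof}
Away from $P$ the surface has at worst double normal crossings. Let $s$ be the
form $d\log z_i\wedge d\log z_{i+1}$ on $V_i$. It generates
$\omega_{\IP^2}(\bar D)$ over $\pi^{-1}V$. Its Poincar\'e residue is
$d\log z_i$ near $u_i$ and $-d\log z_i$ near $\tau u_i$. So a multiple $gs$ has
anti-invariant residue exactly when $g$ is $\tau$-invariant on $\Dn$. By
Theorem~\ref{thm:glue}, $\omega_V=\OO_V\cdot s$, and $X_\eps$ is Gorenstein.
Proposition~\ref{prop:chi} now gives $\chi(X_\eps)=1-2+0+1=0$.
\end{proof}

\subsection{The two irregular surfaces}\label{sec:two}

\begin{prop}\label{prop:class}
A Gorenstein stable surface with $K^2=1$ is irregular if and only if it is
isomorphic to $X_{-1}$ or $X_{1}$. These surfaces give isolated points of the
moduli space of stable surfaces.
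\end{prop}

\begin{proof}
Since $\chi=1-q+p_g$, a surface with $\chi\le0$ is irregular, and the converse
is Proposition~\ref{prop:positive}. If $\chi\le0$, then the gluing involution
is admissible by Proposition~\ref{prop:plane}, so the surface is one of the
$X_\eps$ by Lemma~\ref{lem:words}. Both occur by Lemma~\ref{lem:gor}.

In a family of stable surfaces $K^2$ and $\chi$ are locally constant, and the
Gorenstein fibres form an open set. So the Gorenstein surfaces with $K^2=1$ and
$\chi=0$ form an open subset of the moduli space. We have just seen that this
subset is finite, so each of its points is open and closed.
\end{proof}

The next result shows in particular that $X_{-1}\not\cong X_1$.

\begin{prop}\label{prop:top}
Let $X=X_\eps$.
\begin{enumerate}
\item $\pi_1(X)\cong\langle a,b\mid w_\eps\rangle$.
\item The commutator subgroup of $\pi_1(X)$ is free of rank $2$ if $\eps=-1$,
and free of rank $3$ if $\eps=1$.
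\item $H_i(X,\IZ)\cong\IZ,\IZ,\IZ,\IZ^2,\IZ$ for $i=0,\dots,4$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The plane minus the six nodes is simply connected, and in it the four
punctured lines are disjoint and connected. By Lemma~\ref{lem:graph},
$\pi_1(X\setminus P)$ is free on $a$ and $b$, where the letter $x$ stands for a
loop that leaves the plane through $\ell_x$ and returns through
$\ell_{x^{-1}}$. The same lemma, applied to the six punctured bidiscs in
\eqref{eq:V}, shows that $\pi_1(V\setminus P)$ is generated by a loop passing
through them in cyclic order. This loop leaves $V_{i-1}$ through $\ell_{x_i}$
and enters $V_i$ through $\ell_{x_i^{-1}}$, so its class in $X\setminus P$ is
$x_1\cdots x_6=w_\eps$. Since $V$ is contractible, van Kampen's theorem for
$X=(X\setminus P)\cup V$ gives (i).

(ii) Replace the generator $b$ by $c=ba^{2+\eps}$ and put $c_k=a^kca^{-k}$.
Then
\[
w_\eps=a^2\,c\,a^{-2-\eps}\,c\,a^{\eps}\,c^{-1}=c_2\,c_{-\eps}\,c_0^{-1}.
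\]
So the abelianisation is $\IZ$, with $a\mapsto1$ and $c\mapsto0$. In the free
group on $a,c$ the kernel of this map is free on the $c_k$. Dividing by the
conjugates $a^kw_\eps a^{-k}$, we find that the commutator subgroup of
$\pi_1(X)$ is
\[
\langle\, c_k\ (k\in\IZ)\mid c_{k+2}\,c_{k-\eps}=c_k\ (k\in\IZ)\,\rangle .
\]
For $\eps=-1$, the relations with $k\ge0$ successively eliminate
$c_2,c_3,\dots$ and the others eliminate $c_{-1},c_{-2},\dots$, leaving the
free group on $c_0,c_1$. For $\eps=1$, the relations with $k\ge1$ eliminate
$c_3,c_4,\dots$ and the others eliminate $c_{-1},c_{-2},\dots$, leaving the
free group on $c_0,c_1,c_2$.

(iii) We have just seen that $H_1(X)=\IZ$. The pairs $(\IP^2,\bar D)$ and
$(X,D)$ are triangulable and $\IP^2/\bar D=X/D$, so $\pi$ induces an
isomorphism on their relative homology. The resulting Mayer--Vietoris sequence
gives $H_4(X)=\IZ$ and
\begin{multline*}
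0\to H_3(X)\to H_2(\bar D)\xrightarrow{\ \alpha\ }
H_2(D)\oplus H_2(\IP^2)\to H_2(X)\\
\to H_1(\bar D)\xrightarrow{\ \beta\ }H_1(D)\to H_1(X)\to0 .
\end{multline*}
The curve $\bar D$ consists of four spheres meeting pairwise once, so
$H_1(\bar D)=\IZ^3$. The curve $D$ consists of two spheres with three points on
each identified to $P$, so $H_1(D)=\IZ^4$. The cokernel of $\beta$ has rank
one, hence $\beta$ is injective. In the bases given by the components and by
the class of a line,
\[
\alpha(n_1,n_2,n_3,n_4)=(n_1+n_2,\ n_3+n_4,\ n_1+n_2+n_3+n_4).
\]
Thus $H_3(X)=\ker\alpha\cong\IZ^2$ and
$H_2(X)=\operatorname{coker}\alpha\cong\IZ$.
\end{proof}

\begin{prop}\label{prop:alg}
The surface $X=X_\eps$ has $p_g(X)=0$, $q(X)=1$, $\Pic^0(X)\cong\IC^*$ and
$\Pic(X)\cong\IC^*\times\IZ$.
\end{prop}

\begin{proof}
Let $s\in H^0(K_X)$. By Lemma~\ref{lem:res}(ii) and transitivity, the twelve
residues $r_s(u)$ are all equal to $\pm r$ for a single $r\in\IC$. The residue
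theorem on one of the lines reads $\pm r\pm r\pm r=0$, so $r=0$. The linear
form $\pi^*s$ therefore vanishes at all six nodes, and $s=0$. Hence $p_g(X)=0$,
and $\chi(X)=0$ gives $q(X)=1$.

By Proposition~\ref{prop:top}(iii) we have
$H^1(X,\IZ)\cong H^2(X,\IZ)\cong\IZ$. Since $H^2(\OO_X)=0$, the exponential
sequence becomes
\[
0\to\IZ\to\IC\to\Pic(X)\to\IZ\to0,
\]
which proves the remaining claims.
\end{proof}

\begin{rem}
The relators given in \cite{FPR15b} are rotations of $w_{-1}$ and $w_1$. In the
notation of that paper, $X_{-1}=X_{0.1}$ and $X_1=X_{0.2}$.
\end{rem}

\end{document}
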